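\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\CM}{\mathcal M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
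\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\title{Large branes come from finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite group actions on a compact Riemann surface give $(B,B,B)$-branes in its moduli spaces of Higgs bundles. A converse is proved for $\SL(n,\C)$, $n\geq3$, on every surface of genus at least two. If a $\C^*$-invariant $(B,B,B)$-brane has dimension at least $4n^4$, and contains a Higgs bundle with stable underlying bundle and reduced discriminant, then it is a component of the equivariant locus of a finite group acting on an unramified cover. In large genus, the mid-dimensional branes of this kind are shown to come from involutions.
\end{abstract}

\maketitle

\section{Introduction - classifying $(B,B,B)$-branes}\label{intro}

This paper concerns the hyper-K\"ahler subvarieties of the moduli space $\CM$ of semistable Higgs bundles $(E,\Phi)$ of rank $n\geq3$, with fixed determinant $\Lambda$ and trace-free Higgs field, on a compact Riemann surface $\Sigma$ of genus $g\geq2$. The space $\CM$ has complex dimension $2(n^2-1)(g-1)$, and its stable locus carries Hitchin's metric with complex structures $I,J,K$, where $I$ is the one in which $\CM$ parametrizes Higgs bundles \cite{N1,Sim88}. In the language of \cite{KW}, and identifying a brane with its support, a \emph{$(B,B,B)$-brane} is a closed irreducible algebraic subvariety $Z\subset\CM$ whose general point is stable and has $J$-invariant tangent space. It is \emph{conic} if it is preserved by the $\C^*$-action scaling $\Phi$. It is \emph{regular} if it meets the open set $\CM^\circ$ where the discriminant of $\Phi$ has simple zeros.

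Heller and Schaposnik \cite{HS} asked which $(B,B,B)$-branes there are besides those given by subgroups of the structure group. They constructed such branes from finite groups acting on $\Sigma$, and determined the actions which give mid-dimensional ones in rank two. Further constructions use automorphisms of the group and finite order line bundles \cite{GR,FGOP,BBG}, Levi subgroups \cite{FP}, or higher dimensional varieties containing $\Sigma$ \cite{BHS}. In rank one the algebraic branes were classified by Simpson \cite{Sim93}, but for $n\geq3$ we know of no classification in which a symmetry is not assumed from the outset. Here the symmetry shall be recovered from the brane. Call $Z$ \emph{large} if one of the following holds:
\begin{itemize}
\item[(a)] $\dim Z\geq4n^4$, and $Z$ contains a Higgs bundle $(E,\Phi)$ with $E$ stable;
\item[(b)] $\dim Z\geq D(n)$, and $\deg\Lambda$ is coprime to $n$.
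\end{itemize}
The constant $D(n)\geq 4n^4$ is defined after Lemma \ref{regularize}. Neither bound depends on $\Sigma$ or on its genus. The main result, proved in Section \ref{descent}, is the following.
\smallbreak

\noindent{\bf Theorem \ref{main}}: {\it Let $Z\subset\CM$ be a large conic regular $(B,B,B)$-brane. Then there are an unramified Galois cover $\Sigma'\to\Sigma$, a finite group $\Gamma$ of automorphisms of $\Sigma'$ containing the deck group, and a character $\eps\colon\Gamma\to\{\pm1\}$ trivial on the deck group, such that $Z\cap\CM^\circ$ is a connected component of the locus of $(\Gamma,\eps)$-equivariant Higgs bundles in $\CM^\circ$.}
\smallbreak

The character records which elements of $\Gamma$ also dualize the bundle. Equivalently, $Z$ is the closure of a full family of flat connections whose adjoint bundles are pulled back from the orbifold $\Sigma'/\Gamma$. Each surface therefore carries only finitely many such branes (Corollary \ref{finite}). In Section \ref{middle} the theorem is applied to the mid-dimensional problem of \cite{HS}.
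\smallbreak

\noindent{\bf Theorem \ref{half}}: {\it Let $Z\neq\CM$ be a large conic regular $(B,B,B)$-brane with $\dim Z\geq\frac12\dim\CM$. Then one may take $\Sigma'=\Sigma$ and $\Gamma=\Z_2$, generated by an involution $\sigma$. The brane is mid-dimensional if and only if}
\begin{itemize}
\item[(I)] {\it $\sigma$ has no fixed points, or}
\item[(II)] {\it $n$ is odd and $\eps(\sigma)=1$.}
\end{itemize}

For a brane of at least half the dimension, the bound in (a) is automatic once $g\geq4n^2+6$.

In Section \ref{higgs} the asymptotics of Hitchin's metric \cite{Moc} are used to attach to $Z$ a family of abelian subvarieties of the Prym varieties. The central step is in Section \ref{corr}. There a theorem of Ananyan and Hochster \cite{AH} on polynomials in many variables shows that the projector onto these subvarieties comes from a fixed curve in $\Sigma\times\Sigma$, up to an error whose rank is bounded in terms of $n$. The group is constructed, and the error removed, in Section \ref{group}. Section \ref{descent} shows that the spectral line bundles are equivariant by studying $Z$ near nodal fibres.

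The closest results in spirit are the classifications of totally geodesic submanifolds of Teichm\"uller space by Jia \cite{Jia} and Apisa--Jia \cite{AJ}. In particular, \cite{Jia} builds a quotient curve from a linear system of quadratic differentials, and bounds the degree of the quotient map in order to prescribe values on a fibre. Proposition \ref{rankone} uses the same device. The passage to subsystems of the Hitchin system in Proposition \ref{subsystem} is the expected one; compare \cite{Ncrit,KV,Sis}. Langlands duality, and the cases not treated here, are discussed in Section \ref{remarks}.

\section{Equivariant Higgs bundles and the Hitchin fibration}\label{higgs}

\subsection{Spectral data}
From now on $K$ is the canonical bundle of $\Sigma$. We write the Hitchin map, which is proper, as
\[h\colon\CM\to\CA=\bigoplus_{i=2}^nH^0(\Sigma,K^i),\qquad a_i=\operatorname{tr}\Phi^i,\]
and put $\CA^\circ=h(\CM^\circ)$. A point $a\in\CA$ has a characteristic polynomial $Q_a(x,\lambda)$, a discriminant $\Delta_a$, and a spectral curve $\pi\colon S_a=\{Q_a=0\}\to\Sigma$ in $T^*\Sigma$, with tautological form $\lambda$. One has $\pi_*\CO=\bigoplus_{i=0}^{n-1}K^{-i}$, so $S_a$ is connected. If $S_a$ is integral, the Higgs bundles over $a$ are stable and are direct images of torsion-free sheaves of rank one on $S_a$ \cite{N2,BNR}.

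Let $S_a$ be smooth. Denote by $H_a\subset H^1(S_a,\Q)$ the kernel of $\pi_*$, and by $\T_a\subset\pi_*\Q$ the trace-free part. Local systems are always considered away from a finite set, and trace-free forms on $S_a$ are regarded as $\T_a$-valued forms on $\Sigma$. Variations of such forms are taken at a fixed point of $\Sigma$. The map $\delta a\mapsto\delta\lambda$ is an isomorphism
\begin{equation}\label{tangent}
\CA\cong H_a^{1,0},\qquad \delta a_i=i\Tr(\lambda^{i-1}\delta\lambda).
\end{equation}
For $a\in\CA^\circ$, the two eigenvalues which meet at a branch point $b$ are $(y_0(x)\pm(x-b)^{1/2}y_1(x))\,dx$, with $y_1(b)\neq0$. The leading term of $\delta\lambda$ is then
\begin{equation}\label{lead}
\mp\tfrac12\,\delta b\;y_1(b)\,(x-b)^{-1/2}dx .
\end{equation}

\begin{lemma}\label{basic}
For $a\in\CA^\circ$, the monodromy group of $S_a\to\Sigma$ is $\mathfrak S_n$. A tangent vector at $a$ which moves no branch point is a multiple of the Euler vector, that is, $\delta\lambda\in\C\lambda$.
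\end{lemma}
\begin{proof}
The local monodromies are transpositions. The normal subgroup they generate is the monodromy group of the pull-back of $S_a$ to an unramified cover of $\Sigma$. That pull-back is a spectral curve, hence connected, and a transitive group generated by transpositions is $\mathfrak S_n$. If no branch point moves, then by \eqref{lead} the form $\delta\lambda$ lies in $H^0(S_a,\pi^*K)=\pi^*H^0(K)\oplus\C\lambda$, and it is trace-free.
\end{proof}

\subsection{Equivariant $(B,B,B)$-branes}
Let $p\colon\Sigma'\to\Sigma$ be a connected unramified Galois cover, $\Gamma\supset\Gal(\Sigma'/\Sigma)$ a finite group of automorphisms of $\Sigma'$, and $\eps\colon\Gamma\to\{\pm1\}$ a character trivial on $\Gal(\Sigma'/\Sigma)$.

\begin{definition}
Write $(E',\Phi')=p^*(E,\Phi)$. The Higgs bundle $(E,\Phi)$ is \emph{$(\Gamma,\eps)$-equivariant} if for every $\gamma\in\Gamma$, up to tensoring with a line bundle, $\gamma^*(E',\Phi')$ is isomorphic to $(E',\Phi')$ when $\eps(\gamma)=1$, and to $(E'^*,-\Phi'^{\,t})$ when $\eps(\gamma)=-1$.
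\end{definition}

Such Higgs bundles lie over the subspace $\CA^\Gamma\subset\CA$ defined by $\gamma^*p^*a_i=\eps(\gamma)^ip^*a_i$. The $\PGL(n,\C)$-Higgs bundles with smooth spectral curve have no automorphisms, since $\pi^*$ is injective on line bundles. Hence over $\CM^\circ$ the above isomorphisms are projectively unique. They therefore define an action of $\Gamma$ on the flat bundle of Lie algebras $\End_0E'$, and equivariance can be checked on any further unramified cover which is Galois over $\Sigma'/\Gamma$.

The group $\Gamma$ acts by hyper-K\"ahler isometries on the regular locus of the $\PGL(n,\C)$-moduli space of $\Sigma'$, and the equivariant locus in $\CM^\circ$ is locally isomorphic to the fixed set. Thus, as in \cite{HS}, it is a closed $\C^*$-invariant hyper-K\"ahler submanifold. The Hitchin map is an equivariant Lagrangian submersion there, so each component has dimension $2\dim\CA^\Gamma$.

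\subsection{Conic branes as subsystems}
Let $Z$ be a conic regular $(B,B,B)$-brane. Put $N=h(Z)$ and $d=\dim N$, and let $N^\circ$ be the smooth locus of $N\cap\CA^\circ$.

Over the stable locus, the normalization of $Z$ is an immersed hyper-K\"ahler manifold, in particular a holomorphic symplectic one (cf.\ \cite{Ver}). Indeed, the smooth locus of $Z$ is totally geodesic. By real analyticity, each irreducible component of $Z$ in a small convex ball is then the exponential image of its tangent space at a general point.

Suppose for a moment that $\Lambda$ is trivial, and fix $K^{1/2}$. If $z\in\CM$ is given by a line bundle $L$ on a smooth curve $S_a$, let
\[\chi_z\colon H_1(S_a,\Z)\to U(1)\]
be the unitary holonomy of $L\otimes\pi^*K^{(1-n)/2}$. Then $T_z\CM=H_a^{1,0}\oplus H_a^{0,1}$. The second summand is vertical, and the first consists of the \emph{horizontal} directions, along which $\chi_z$ is constant. The holomorphic symplectic form is a constant multiple of the Serre pairing between the summands, and the \emph{semi-flat metric} is the $L^2$-metric on harmonic forms. Mochizuki's theorem \cite[Theorem 1.1]{Moc}, which follows work of Fredrickson \cite{Fre}, states that at the point $tz$, as $t\to+\infty$, Hitchin's metric differs from the semi-flat metric by $O(e^{-\beta t})$ in the semi-flat norm, for some $\beta>0$.

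\begin{proposition}\label{subsystem}
One has $\dim Z=2d$, and there is a rational sub-variation of Hodge structure $V\subset H$ over $N^\circ$ with $V_a^{1,0}=T_aN$. If $\Lambda$ is trivial, then $T_zZ=V^{1,0}\oplus V^{0,1}$ at a general point of $Z$.
\end{proposition}
\begin{proof}
Pulling back to an unramified cover of degree $n$ and tensoring with a fixed line bundle is a hyper-K\"ahler immersion on $\CM^\circ$, up to scale. We may thus assume that $\Lambda$ is trivial.

Let $z\in Z$ be general, and identify $S_{ta}$ with $S_a$. Then $T_{tz}Z=D_tT_zZ$, where $D_t=\operatorname{diag}(t,1)$. The structure $J$ is determined by the metric and the holomorphic symplectic form. It is therefore exponentially close at $tz$ to its semi-flat counterpart $J_0$, which exchanges the summands by constant multiples of complex conjugation. If $e_t$ is the semi-flat orthogonal projection onto $D_tT_zZ$, it follows that $\|e_t-J_0e_tJ_0^{-1}\|^2$ decays exponentially. This is a rational function of $t$, so it is zero.

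Hence $T_zZ$ is invariant under every $D_t^{-1}J_0D_t$, and so under $\operatorname{diag}(t,t^{-1})$. This gives $T_zZ=T_aN\oplus\overline{T_aN}$. A general fibre of $Z\to N$ thus has constant tangent space $\overline{T_aN}$, and is a union of translates of an abelian subvariety. Therefore $T_aN\oplus\overline{T_aN}$ is defined over $\Q$. Since it varies continuously, it is flat.
\end{proof}

\begin{lemma}\label{param}
Suppose that $Z$ contains a point with $E$ stable, or that $\deg\Lambda$ is coprime to $n$. Then there is a finite surjective map $U=\C^d\to N$ whose component $a_i$ is a homogeneous polynomial of degree $i$. In the first case $U$ can be taken to be a linear subspace of $H^0(\End_0E\otimes K)$ for a stable bundle $E$.
\end{lemma}
\begin{proof}
In both cases a general point of $Z$ has a stable limit as $t\to0$. Let $\widetilde Z$ be the normalization of the stable part of $Z$. By \cite{BB}, a dense open subset of $\widetilde Z$ is a bundle of affine spaces over a component $Z_0$ of the fixed locus, with linear $\C^*$-action on each fibre. The tangent weights along $Z_0$ are non-negative, and the symplectic form pairs weight $j$ with weight $1-j$. So the weights are $0$ and $1$, each occurring $d$ times. The fibres are copies of $\C^d$ with the scalar action, and $a_i$ has degree $i$ on them.

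The nilpotent cone is isotropic \cite{Lau}, so its preimage in $\widetilde Z$ has dimension at most $d=\dim Z_0$. It thus meets a general fibre $U$ only in the origin. Hence $h|_U$ is finite, with image $N$. If the origin is $(E,0)$ with $E$ stable, then $U$ maps equivariantly, hence linearly, into $H^0(\End_0E\otimes K)$.
\end{proof}

\section{Correspondences between spectral curves}\label{corr}

Fix $U\to N$ as in Lemma \ref{param}, and write $a_i(x,u)$, $S_u$, $\T_u$, $H_u$, $V_u$ for the data over $u\in U$. Trivializing $K$ by a meromorphic form, $a_i(x,\cdot)$ becomes a polynomial on $U$ depending rationally on $x$.

\subsection{Separating two points of the surface}
We use the following theorem \cite[Corollary A]{AH}. For all $r$ and $n$ there is a number $A(r,n)$ with this property. Take $r$ forms of degrees between $1$ and $n$, in any number of variables, over an algebraically closed field. Call a non-trivial linear combination of those of a given degree \emph{weak} if it is zero or a sum of at most $A(r,n)$ products of two forms of lower degree. If there is no weak combination, then the forms are a regular sequence, and the quotient by them is regular in codimension at most $3$.

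The next lemma is a two-point version of the regularization procedure used in \cite{AH}, which goes back to Schmidt \cite{Sch}.

\begin{lemma}\label{regularize}
There are a finite cover of curves $\Sigma_1\to\Sigma$, forms $G=(G_1,\dots,G_s)$ on $U$, and forms $F(x)=(F_1(x),\dots,F_m(x))$ on $U$ with coefficients in $\C(\Sigma_1)$, all of positive degree, such that:
\begin{itemize}
\item[(i)] each $a_i(x,\cdot)$ is a weighted homogeneous polynomial in $G$ and $F(x)$ over $\C(\Sigma_1)$;
\item[(ii)] for some dense open set $O\subset\Sigma_1\times\Sigma_1$, the map
\[O\times U\to O\times\C^{s+2m},\qquad(x,y,u)\mapsto(x,y,G(u),F(x)(u),F(y)(u))\]
is flat and surjective, and its fibres are integral and factorial over every extension of their residue fields;
\item[(iii)] $s\leq s(n)$ for a number $s(n)$ depending only on $n$, and $s<n^4/2$ if $U$ is a linear space of Higgs fields.
\end{itemize}
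\end{lemma}
\begin{proof}
Start with $G$ empty and $F$ the list of the $a_i$. We modify the lists, preserving (i), as long as $(G,F(x),F(y))$ has a weak combination for a Zariski dense set of pairs $(x,y)$.

If a weak combination involves only $G$, replace one $G_j$ occurring in it by the factors of lower degree. Otherwise we may assume, by symmetry, that for a dense set of pairs there is a weak combination involving $F(x)$. This set is constructible, so it is dense in $\Sigma_1\times\{y_0\}$ for some $y_0$ at which $F$ is defined. After enlarging $\Sigma_1$, such a combination and its factors are defined over $\C(\Sigma_1)$. Add $F(y_0)$ to $G$, and replace one $F_j$ occurring in the combination by the factors.

Record the numbers of forms of degrees $n,\dots,1$ in $F$, followed by the same numbers for $G$. Each step lowers this sequence lexicographically, and each sequence has only finitely many possible successors, determined by $A$. By K\"onig's lemma the process ends with lists whose lengths are bounded in terms of $n$. In the linear case, start instead with the $n^2-1$ independent entries of $\Phi$ in a rational frame. A weak combination is then a linear relation, and $s\leq(n^2-1)+\dots+1<n^4/2$.

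It remains to check (ii). Homogenize the equations of a fibre with a variable $t$, obtaining a graded ring $B$. The ring $B/(t)$ is a complete intersection, geometrically regular in codimension at most $3$. The singular locus of $B$ is a cone which meets $t=0$ inside that of $B/(t)$, so $B$ has the same properties. By Grothendieck's theorem on complete intersections (see \cite[Discussion 1.3]{AH}), $B$ is a factorial domain. So is the degree zero part of $B[t^{-1}]$, which is the ring of the fibre. All fibres have dimension $d-s-2m$, and flatness follows.
\end{proof}

Set $D(n)=\max\{4n^4,\,2s(n)+4\}$. From now on $Z$ is large, so that
\begin{equation}\label{size}
d\geq2n^4,\qquad d\geq s+2.
\end{equation}

\subsection{The projector of a large brane}
Let $P_u$ be the projection of $H_u$ onto $V_u$ which is orthogonal for the intersection form, and put
\[c=\tfrac12(n-1)(n-2).\]
A $\Q$-divisor on $S_u\times S_u$ acts on $H^1(S_u,\Q)$ through its linear equivalence class. Composing with the projection onto $H_u$, it induces an endomorphism of $H_u$.

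\begin{proposition}\label{projector}
There is a curve $\Theta\subset\Sigma\times\Sigma$ such that, for a Zariski dense set of $u\in U$,
\[P_u=\Pi_u+R_u,\]
where $\Pi_u$ is induced by a $\Q$-divisor lying over $\Theta$, and $R_u$ has rank at most $c$ on $H_u^{1,0}$.
\end{proposition}
\begin{proof}
Let $\CS\to U$ be the family of spectral curves. A flat Hodge endomorphism is a rational multiple of an endomorphism of the relative Jacobian \cite[4.4.3]{Del}. Hence over a dense open set $U'$, which we take \'etale over $N^\circ$, the projector $P$ is induced by a $\Q$-divisor $D$ on $\CS\times_{U'}\CS$. Shrink $O$ so that it is \'etale over $\Sigma\times\Sigma$ and the coefficients in Lemma \ref{regularize}(i) are regular on it. Let $\Theta$ be a curve containing the image of the complement of $O$.

Let $U_0$ be any fibre of $G$ meeting $U'$, and $U_0'$ the smooth locus of $U_0\cap U'$. Substituting the value of $G$, the characteristic equation at $x$ defines a hypersurface $Y_x\subset\C^m\times\C$ of degree $n$ in the variables $(F,\lambda)$. The cover of $U_0$ by the eigenvalues at $x$ is the pull-back of $Y_x\to\C^m$.

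We claim that $Y_x$ is irreducible for general $x$. As $\dim U_0\geq2$, some branch point moves along $U'_0$, by Lemma \ref{basic}. So the monodromy of the eigenvalues over $\{x\}\times U_0'$ contains a transposition. Being the monodromy of a general fibre, it is normal in the monodromy group $\mathfrak S_n$ over $\Sigma\times U'_0$. Hence it equals $\mathfrak S_n$, which proves the claim.

Let $\CY$ be the total space of the $Y_x$, and $\overline\CY\to\Sigma_1$ a smooth projective model containing its smooth locus. A general plane section of $Y_x$ has geometric genus at most $c$, so a smooth model of $Y_x$ has irregularity at most $c$. Therefore
\begin{equation}\label{irreg}
\dim\bigl(H^0(\overline\CY,\Omega^1)/H^0(\Sigma_1,\Omega^1)\bigr)\leq c.
\end{equation}

Let $\CX$ be the pull-back of $\CS\times_{U_0}\CS$ to $O$. The natural map $\Psi\colon\CX\to\CY\times\CY$ is, over $O$, a base change of the map in Lemma \ref{regularize}(ii). It is thus flat with integral fibres, and its generic fibre is factorial. On the smooth open set $\CX'\subset\CX$ over $U_0'$, the pull-back of $D$ is consequently $\Q$-linearly equivalent to a divisor no component of which dominates $\CY\times\CY$. Each such component is the full preimage of a prime divisor in the smooth open set $\Psi(\CX')$. Hence $D\sim_\Q\Psi^*D_1$ on $\CX'$, for a $\Q$-divisor $D_1$ on $\overline\CY\times\overline\CY$.

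For general $u\in U_0'$, let $\widetilde S$ be the normalization of $\Sigma_1\times_\Sigma S_u$, with its maps $r\colon\widetilde S\to S_u$ and $j\colon\widetilde S\to\overline\CY$. Then $(r\times r)^*D_u-(j\times j)^*D_1$ is equivalent to a divisor over the complement of $O$. Pushing forward by $r\times r$ gives $P_u=\Pi_u+R_u$, with $\Pi_u$ as required. The image of $R_u$ on holomorphic forms lies in the trace-free projection of $r_*j^*H^0(\overline\CY,\Omega^1)$. Forms from $\Sigma_1$ are sent by $r_*j^*$ to forms from $\Sigma$, which project to zero. The bound now follows from \eqref{irreg}.
\end{proof}

\section{Recovering the finite group}\label{group}

\subsection{The quotient surface}
Remove from the discriminant $\Delta(x,u)$ the factors depending only on $u$. Sending $x$ to the resulting polynomial defines a map from $\Sigma$ to a projective space, which is non-constant by Lemma \ref{basic}. Let $X$ be the normalization of its image and
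\[f\colon\Sigma\to X\]
the induced map, of degree $k$. For general $u$, the branch divisor of $S_u$ is the sum of a fixed divisor and $f^*B_u$, where the reduced divisor $B_u$ on $X$ avoids any prescribed finite set. By Lemma \ref{basic},
\begin{equation}\label{degree}
\deg B_u\geq d-1,\qquad\text{and hence}\qquad k(d-1)\leq n(n-1)(2g-2).
\end{equation}
On any fixed finite cover of $\Sigma$, the pull-back of $\T_u$ still has monodromy $\mathfrak S_n$ for general $u$. Indeed, on the Galois closure its monodromy is a normal subgroup containing a transposition. In particular the pull-back is absolutely irreducible.

\begin{lemma}\label{fibrewise}
One can choose $u$ in Proposition \ref{projector}, inside any given dense open set, so that $\Pi_u$ is induced by an endomorphism $\vartheta$ of the local system $f_*\T_u$ on $X$.
\end{lemma}
\begin{proof}
Components of $\Theta$ which do not dominate both factors act by zero. Let $p_1,p_2\colon\Theta'\to\Sigma$ be the projections from the normalization of any other component. The part of $\Pi_u$ over $\Theta'$ is $p_{2*}\circ\theta\circ p_1^*$, for a morphism $\theta\colon p_1^*\T_u\to p_2^*\T_u$. If $\theta\neq0$ and $u$ is general, then $\theta$ is an isomorphism. Comparing local monodromies gives $(fp_1)^*B_u=(fp_2)^*B_u$.

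If this equality holds for a dense set of $u$, then the corresponding divisors on $\Theta'\times U$ agree, since they have no components pulled back from $U$. By the definition of $f$, this means $fp_1=fp_2$. So for $u$ in a dense open set only components with $fp_1=fp_2$ contribute, and these act on the fibres of $f_*\T_u$.
\end{proof}

Fix such a general point and a small ball $\mathfrak B\subset U'$ around it. Over $\mathfrak B$ the branched covers form a topologically trivial family, so $\vartheta$ extends flatly. The decomposition $P=\Pi+R$, with $\rk R\leq c$ on $H^{1,0}$, then holds on all of $\mathfrak B$. Let $\LL\subset f_*\T$ be the image of $\vartheta$.

Let $\Sigma'\to X$ be the Galois closure of $f$, with group $\Gamma$ and map $p\colon\Sigma'\to\Sigma$. On $\Sigma'$ the local system $f_*\T$ becomes a sum of $k$ absolutely irreducible systems of rank $n-1$. Each has a reflection as its monodromy at every point over $B_u$. So, writing $T_w$ for the monodromy at $w\in B_u$, every complex subquotient $\MM$ of $f_*\T$ satisfies
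\begin{equation}\label{ranks}
\rk\MM=(n-1)\rk(T_w-1\,|\,\MM).
\end{equation}

\begin{proposition}\label{rankone}
The local system $\LL$ has rank $n-1$.
\end{proposition}
\begin{proof}
Write $\rk\LL=(n-1)\rho$. Since $d>c$, we have $\Pi\neq0$ and $\rho\geq1$. Choose $\ell=c+1$ points of $B_u$. By \eqref{size} and \eqref{degree} this is possible, and $k\ell<2g-2$. Let $\ev\colon H^{1,0}\to\C^{k\ell}$ record the coefficient of $(x-b)^{-1/2}dx$ at the $k\ell$ branch points $b$ above them.

By \eqref{lead}, this coefficient is a non-zero multiple of $\delta b=-\delta\Delta(b)/\Delta'(b)$, which is a non-zero linear function of the values $\delta a_i(b)$. For $i\geq2$, sections of $K^i$ take arbitrary values at fewer than $2g-2$ points. So $\ev$ is surjective. Its target is the sum of the $(-1)$-eigenspaces of the chosen $T_w$, and $\ev\circ\Pi=\vartheta\circ\ev$. By \eqref{ranks}, $\ev\circ\Pi$ has rank $\rho\ell$, and thus
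\[\dim\ev(V^{1,0})\geq\rho\ell-c.\]
On the other hand $V^{1,0}=T_uU$, and along $U$ the motion of $w$ determines that of all the branch points above it. Hence $\dim\ev(V^{1,0})\leq\ell$. This gives $(\rho-1)(c+1)\leq c$, so $\rho=1$.
\end{proof}

The error term $R$ shall be removed by using the following lemma twice.

\begin{lemma}\label{rigid}
Let $\MM$ be a quotient of $f_*\T$ over $\mathfrak B$, and let $\eta_u$ be the $\MM$-valued form on $X$ induced by a holomorphic section of $H^{1,0}$. Suppose that for every $u\in\mathfrak B$ there is a vector $v\in T_uU$, not a multiple of the Euler vector, with $\delta_v\eta=0$. Then $\eta=0$.
\end{lemma}
\begin{proof}
Near $w=w(u)\in B_u$, the part of $\eta$ on which $T_w$ acts by $-1$ is $(x-w)^{-1/2}\xi(x,u)\,dx$ in a flat frame, with $\xi$ holomorphic. Choose $u$ so that, for each $w$, either $\xi\equiv0$ or $\xi=(x-w)^j\xi_1$ with $\xi_1(w,u)\neq0$. By Lemma \ref{basic}, the vector $v$ moves some $w$. In the second case $\delta_v\eta$ would have the non-zero leading term
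\[(\tfrac12-j)\,\delta_vw\;\xi_1\,(x-w)^{j-3/2}dx.\]
So $\xi\equiv0$ for this $w$. The values of $\eta_u$ near a point span a local subsystem of $\MM\otimes\C$, by analytic continuation, and $T_w$ acts trivially on it. By \eqref{ranks} it is zero.
\end{proof}

\begin{proposition}\label{symmetry}
The cover $p\colon\Sigma'\to\Sigma$ is unramified. There is a character $\eps\colon\Gamma\to\{\pm1\}$, trivial on $\Gal(\Sigma'/\Sigma)$, such that $N\subset\CA^\Gamma$ and $\dim\CA^\Gamma\leq d+c$.
\end{proposition}
\begin{proof}
For $v$ in the subspace $V^{1,0}\cap\ker R$, which has dimension at least $d-c\geq2$, the form $\delta_v\lambda=\Pi\,\delta_v\lambda$ takes values in $\LL$. Lemma \ref{rigid}, applied to $\MM=f_*\T/\LL$, shows that $\lambda$ itself takes values in $\LL$.

The adjunction map $f^*\LL\to\T$ is non-zero, hence an isomorphism by Proposition \ref{rankone}. Thus $p^*\T$ is pulled back from $X$ and carries an action of $\Gamma$. By Schur's lemma and the finiteness of $\Gamma$, this action preserves the standard inner product. It normalizes the monodromy group $\mathfrak S_n$, so it permutes the reflections and preserves the root system $A_{n-1}$. For $n\geq3$ the automorphism group of this root system is $\mathfrak S_n\times\{\pm1\}$. Each $\gamma$ therefore acts by a bijection of the sheets times a sign $\eps(\gamma)$. The character $\eps$ is trivial on $\Gal(\Sigma'/\Sigma)$ and constant over $\mathfrak B$. The invariance of $\lambda$ now gives $\gamma^*p^*a_i=\eps(\gamma)^ip^*a_i$ over $\mathfrak B$, and so on all of $N$.

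By \eqref{tangent}, the elements of $\CA$ satisfying these equations correspond to the holomorphic $\LL$-valued forms. As $f_*\T$ is semisimple, these forms make up $\Pi H^{1,0}$, which has dimension at most $d+c$.

Finally take $a\in N^\circ$. At most two eigenvalues agree at any point of $\Sigma$, and $n\geq3$, so the $a_i$ have no common zero. The ramification index of $p$ at $x$ is therefore $1+\min_i\operatorname{ord}_x(p^*a_i)/i$, which is constant on $\Gamma$-orbits. Since the stabilizers in $\Gamma$ are cyclic, the stabilizers in $\Gal(\Sigma'/\Sigma)$ generate a normal subgroup of $\Gamma$. This subgroup is trivial, because $\Sigma'$ is the Galois closure.
\end{proof}

\subsection{The equivariant Hitchin base}
Let $g_X$ be the genus of $X$, let $\nu$ be the number of branch values of $\Sigma'\to X$, and put $\kappa=2g_X-2+\nu\geq1$. For a character $\alpha$ of $\Gamma$, let $\CL_j^\alpha$ be the line bundle on $X$ formed by the sections of $K_{\Sigma'}^j$ on which $\Gamma$ acts by $\alpha$. It has no first cohomology for $j\geq2$. A local generator vanishes to order less than $e$ at a point with stabilizer of order $e$, so by Riemann--Hurwitz
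\begin{equation}\label{degL}
(j-1)\bigl(\tfrac\kappa2-1\bigr)-2\;\leq\;\deg\CL_j^\alpha\;\leq\;\frac{j(2g-2)}k\;\leq\; j\kappa,\qquad \CL_{j-1}^\alpha\otimes K_X\subset\CL_j^\alpha .
\end{equation}
Since $\CA^\Gamma=\bigoplus_{i=2}^nH^0(\CL_i^{\eps^i})$, we get $d\leq\sum_i(i\kappa+1)\leq n^2\kappa$. Thus
\begin{equation}\label{kappa}
\kappa\geq2n^2\geq18 .
\end{equation}

\begin{proposition}\label{full}
One has $N=\CA^\Gamma$.
\end{proposition}
\begin{proof}
Put $\CA_-=\bigoplus_{i=2}^nH^0(\CL_{i-1}^{\eps^i})$. The summands with $i=2$ in $\CA^\Gamma$ and $\CA_-$ have dimensions $3g_X-3+\nu$ and $g_X$. For each $i\geq3$ the difference of dimensions is at least $-2$, by \eqref{degL} and Riemann--Roch. Hence
\begin{equation}\label{gap}
\dim\CA^\Gamma-\dim\CA_-\geq\kappa-2n+3 .
\end{equation}

Let $H^\Gamma=\Pi H$, a sub-variation with $(1,0)$-part $\CA^\Gamma$, and let $W$ be the orthogonal complement of $V$ in it. Then $\rk W\leq2c$. Let $\omega$ be a holomorphic section of $W^{1,0}$ over $\mathfrak B$. For $v\in T_uU$, the variation $\delta_v\omega$ is a form of the second kind on $S_u$, with at most double poles at the ramification points. Its class is the Gauss--Manin derivative $\nabla_v\omega\in W\otimes\C$.

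On the kernel of $v\mapsto\nabla_v\omega$ we may write $\delta_v\omega=d\psi_v$, for a unique trace-free function $\psi_v$ with at most simple poles at the ramification points. By uniqueness, $\psi_v$ transforms under $\Gamma$ as $\omega$ does. The traces $\Tr(\psi_v\lambda^{i-1})$, $2\leq i\leq n$, are holomorphic. They form an element of $\CA_-$ which depends linearly on $v$ and determines $\psi_v$. By Proposition \ref{symmetry}, \eqref{gap} and \eqref{kappa}, the vectors with $\delta_v\omega=0$ thus form a space of dimension at least
\[d-2c-\dim\CA_-\;\geq\;\kappa-2n+3-3c\;\geq\;2 .\]
Lemma \ref{rigid} gives $\omega=0$. So $W=0$ and $d=\dim\CA^\Gamma$.
\end{proof}

\section{Large branes and equivariant spectral data}\label{descent}

The general fibres of $Z\to\CA^\Gamma$ are now known to be unions of translates of the equivariant part of the Prym variety. It remains to control the translations. Replace $\Sigma'$ by its maximal unramified abelian cover of exponent $n$, which is still Galois over $X$, and enlarge $\Gamma$ accordingly. This changes neither $\CA^\Gamma$, nor the bundles $\CL_j^\alpha$, nor the equivariant locus. After pulling back and tensoring with a fixed line bundle, we may regard $Z$ as a brane in the moduli space of $\Sigma'$ with trivial determinant.

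In this section all spectral curves lie in $T^*\Sigma'$. Let $\Gamma$ act there by the natural action composed with multiplication by $\eps$. It preserves $S_a$ for $a\in\CA^\Gamma$, one has $\gamma^*\lambda=\eps(\gamma)\lambda$, and $V_a$ is the part of $H_a$ on which $\Gamma$ acts by $\eps$.

\subsection{An equivariant pencil}
Consider the subspace
\[\mathcal H=H^0(X,\CL_{n-1}^{\eps^n}\otimes K_X)\subset H^0(\Sigma',K_{\Sigma'}^n).\]
By \eqref{degL} and \eqref{kappa}, $\deg\CL_j^\alpha\geq6$ for $j\geq2$. So $\mathcal H$ separates all subschemes of $X$ of length at most $4$, and every summand of $\CA^\Gamma$ is non-zero.

\begin{lemma}\label{pencil}
For general $a\in\CA^\Gamma$ and $q\in\mathcal H$, the family $\{Q_a+\tau q=0\}$, $\tau\in\C$, has smooth total space. Each singular member is irreducible, and its singular points are one $\Gamma$-orbit of nodes, lying over $|\Gamma|$ distinct points of $\Sigma'$. The vanishing cycles generate the kernel of $H_1(S_a,\Z)\to H_1(\Sigma',\Z)$.
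\end{lemma}
\begin{proof}
At a point of $\Sigma'$ with stabilizer of order $e>1$, every $q\in\mathcal H$ vanishes to order at least $e-1$. If $e\geq3$, adding $q$ does not change the $1$-jet of $Q_a$ there. If $e=2$, the invariant section $\Delta_a$ has even order at the point, so it does not vanish. In both cases $\{Q_a+q=0\}$ is smooth over the point.

As $a$ is general, $Q_a(x,\cdot)$ has $n-1$ distinct critical values for all but finitely many $x$. A singular point of $\{Q_a+q=0\}$ lies on the curve $\partial_\lambda Q_a=0$, and prescribing it fixes the $1$-jet of $q$ at a point of $X$. Singularities over the exceptional $x$ thus occur in codimension two in $\mathcal H$. Over any other $x$ there is at most one singular point, and it is a node unless the $2$-jet of $q$ satisfies a further condition. A singularity over a second point of $X$ imposes two more conditions and adds one parameter. A general line through $0\in\mathcal H$ avoids all these degenerations, so the singular members have the stated nodes.

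If $g'$ is the genus of $\Sigma'$, a reducible nodal spectral curve has at least $2g'-2$ nodes. But $2g'-2\geq|\Gamma|(\kappa/2-1)>|\Gamma|$, so the members are irreducible.

Over $\{q\neq0\}$ the total space $\mathcal T$ is isomorphic to $T^*\Sigma'$. Over the zeros of $q$ all members are smooth, because the zeros with trivial stabilizer avoid the branch points of $S_a$. Hence $\mathcal T$ is smooth. At each zero of $q$ the polynomial $Q_a$ has a simple root, so $\mathcal T\to\Sigma'$ has a local section there. It follows that $\pi_1(\mathcal T)=\pi_1(\Sigma')$. Since $\mathcal T$ is obtained from $S_a$, up to homotopy, by attaching discs along the vanishing cycles, the last assertion follows.
\end{proof}

\subsection{The brane near a nodal fibre}

\begin{lemma}\label{nodal}
Let $a_0\in\CA^\Gamma$ be a singular member of the pencil, $\zeta$ the vanishing cycle of one of its nodes, and $\zeta_\gamma=\eps(\gamma)\gamma_*\zeta$. Then $\chi_z(\zeta_\gamma)=\chi_z(\zeta)$ for all $\gamma\in\Gamma$ and all $z\in Z$ with smooth spectral curve and $h(z)$ near $a_0$.
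\end{lemma}
\begin{proof}
The period $t_\gamma=\int_{\zeta_\gamma}\lambda$ is holomorphic near $a_0$ in the full Hitchin base of $\Sigma'$. It vanishes exactly where the corresponding node persists. There, by a residue computation, $dt_\gamma$ is a non-zero multiple of the value of $\delta Q$ at the node. On $\CA^\Gamma$ all the $t_\gamma$ agree. Put $t=\sum_\gamma t_\gamma$.

Let $Z_1$ be a connected component of the normalization of the part of $Z$ over a small ball around $a_0$ in $\CA^\Gamma$. The spectral curves are integral, so $Z_1$ is a holomorphic symplectic manifold, and it is proper and surjective over the ball. The cycle $\zeta_\gamma-\zeta$ is annihilated by $V$. By Proposition \ref{subsystem}, the function $\chi_z(\zeta_\gamma-\zeta)$ is therefore constant on the connected set $Z_1\setminus\{t=0\}$. We compute the constant by a limit.

On smooth fibres, the Hamiltonian vector field of $t$ is a fixed multiple of the $(0,1)$-part of the Poincar\'e dual of $\sum_\gamma\zeta_\gamma$. This is a non-zero integral class in $V$. So the field is tangent to $Z$, and a multiple of it generates a non-trivial symplectic circle action on $Z_1$. The fixed set of the action is a symplectic submanifold, and so has complex codimension at least two. Hence there is a point $z_0$ on the divisor $\{t=0\}\subset Z_1$ where $dt\neq0$. As $t=|\Gamma|\,t_\gamma$ on $Z_1$, every $dt_\gamma$ is non-zero at $z_0$.

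It follows that the spectral sheaf of $z_0$ is invertible at every node. Otherwise $\lambda-\Phi$ would have corank two at a node, every first variation of its determinant would vanish there, and so would the corresponding $dt_\gamma$.

Now let $z_j\to z_0$ in $Z_1$, with $t(z_j)\neq0$. The degree zero line bundles defining $\chi_{z_j}$ converge to a point of the generalized Jacobian of the irreducible nodal curve. They can thus be written as $\exp\xi_j$, for a convergent sequence $\xi_j$ in the vector bundle with fibres $H^1(S,\CO)$. The $L^2$-norm on the dual bundle is bounded below, so the harmonic representatives of the $\xi_j$ have bounded $L^2$-norm. Each $\zeta_\gamma$ is the core of an annulus whose modulus tends to infinity. Hence $\int_{\zeta_\gamma}\xi_j\to0$, and $\chi_{z_j}(\zeta_\gamma)\to1$ for all $\gamma$. The constant is therefore $1$.
\end{proof}

\begin{theorem}\label{main}
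Let $Z\subset\CM$ be a large conic regular $(B,B,B)$-brane. Then there are an unramified Galois cover $\Sigma'\to\Sigma$, a finite group $\Gamma$ of automorphisms of $\Sigma'$ containing the deck group, and a character $\eps\colon\Gamma\to\{\pm1\}$ trivial on the deck group, such that $Z\cap\CM^\circ$ is a connected component of the locus of $(\Gamma,\eps)$-equivariant Higgs bundles in $\CM^\circ$.
\end{theorem}
\begin{proof}
Take the data of Proposition \ref{symmetry}, and pass to the cover fixed at the start of this section. Let $z\in Z$ be general, and choose a pencil through $a=h(z)$ as in Lemma \ref{pencil}. By Propositions \ref{subsystem} and \ref{full}, the horizontal lifts of real analytic vector fields on $\CA^\Gamma$ are tangent to $Z$ at its general points. By analyticity, horizontal transport through smooth spectral curves preserves $Z$.

Transport $z$ along the vanishing paths. Lemma \ref{nodal} shows that for each $\gamma$ the character
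\[\zeta\mapsto\chi_z\bigl(\eps(\gamma)\gamma_*\zeta-\zeta\bigr)\]
of $H_1(S_a,\Z)$ is trivial on all vanishing cycles. By Lemma \ref{pencil} it is pulled back from $\Sigma'$. So the line bundle $L_0$ with holonomy $\chi_z$ satisfies $\gamma^*L_0\cong L_0^{\eps(\gamma)}$, up to the pull-back of a line bundle on $\Sigma'$. Since $K_{S_a}=\pi^*K_{\Sigma'}^n$, inverting $L_0$ corresponds to dualizing the direct image. Hence $z$ is $(\Gamma,\eps)$-equivariant.

Thus $Z\cap\CM^\circ$ is a closed irreducible subset of the equivariant locus. Both have dimension $2\dim\CA^\Gamma$, and the latter is smooth, which proves the theorem.
\end{proof}

\begin{corollary}\label{finite}
The space $\CM$ contains only finitely many large conic regular $(B,B,B)$-branes. If the Fuchsian group uniformizing $\Sigma$ is maximal, there is none apart from $\CM$.
\end{corollary}
\begin{proof}
The orbifold $\Sigma'/\Gamma$ is uniformized by a Fuchsian group containing that of $\Sigma$, and there are finitely many such groups. Each determines $f$ and its Galois closure. There are then finitely many choices of $\eps$ and of a component. If $f$ has degree one, then $N=\CA$ and $Z=\CM$.
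\end{proof}

\section{Mid-dimensional branes}\label{middle}

\begin{theorem}\label{half}
Let $Z\neq\CM$ be a large conic regular $(B,B,B)$-brane with $\dim Z\geq\frac12\dim\CM$. Then in Theorem \ref{main} one may take $\Sigma'=\Sigma$ and $\Gamma=\Z_2$, generated by an involution $\sigma$. If $\sigma$ has $\nu$ fixed points, then
\begin{equation}\label{dimension}
\dim Z=\frac12\dim\CM+\frac\nu2\sum_{i=2}^n(-\eps(\sigma))^i .
\end{equation}
In particular, $Z$ is mid-dimensional if and only if
\begin{itemize}
\item[(I)] $\sigma$ has no fixed points, or
\item[(II)] $n$ is odd and $\eps(\sigma)=1$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{full} and \eqref{degL},
\[\frac{(n^2-1)(g-1)}2\leq d\leq\sum_{i=2}^n\Bigl(\frac{i(2g-2)}k+1\Bigr)=(n-1)\Bigl(\frac{(n+2)(g-1)}k+1\Bigr).\]
For $k\geq3$ this gives $(n-1)(g-1)\leq6$, which contradicts $(n^2-1)(g-1)\geq d\geq2n^4$. As $Z\neq\CM$, we have $k=2$, and $f$ is its own Galois closure. By the holomorphic Lefschetz formula, $\sigma$ has trace $(-1)^i\nu/2$ on $H^0(K^i)$ for $i\geq2$. Formula \eqref{dimension} follows from $\dim Z=2\dim\CA^\Gamma$.
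\end{proof}

\section{Some remarks on duality and on other branes}\label{remarks}

Over the regular locus, the mirror of a $(B,B,B)$-brane is expected to be its fibrewise Fourier--Mukai transform \cite{KW}. The transform of the structure sheaf of a translated abelian subvariety is supported on its annihilator. For the branes of Theorem \ref{half}, this support lies over $\CA^\Gamma$, and its fibres are tangent to the subspace of $H^{0,1}$ on which $\sigma$ acts by $-\eps(\sigma)$. These are the directions of the anti-equivariant Higgs bundles, which Heller and Schaposnik proposed as mirrors of their examples in rank two. Up to the choice of components, their description of the support thus applies to every mid-dimensional brane covered by Theorem \ref{half}.

The results above do not treat branes lying over the discriminant locus, such as those given by Levi subgroups or by most ramified covers. Nor do they treat branes of small dimension, and the bound $4n^4$ is not claimed to be sharp. The subsystems of parabolic Hitchin systems attached in \cite{Inv} to exceptional totally geodesic surfaces suggest that sporadic examples may occur there. The assumption $n\geq3$ is used to determine $\eps$ and the ramification indices in Proposition \ref{symmetry}, and to construct the pencil. Finally, the stability and coprimality conditions in (a) and (b) enter only through Lemma \ref{param}. With the bound $D(n)$, they may be replaced by the assumption that a general point of $Z$ has a stable limit as the Higgs field is scaled to zero.

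\end{document}
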